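\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\Pos}{\operatorname{Pos}}
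\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Jack polynomials and Horn's inequalities]{Multiplication of Jack polynomials and Horn's inequalities at every value of the parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f^\nu_{\lambda\mu}(\alpha)$ be the structure constants of the Jack polynomials in $r$ variables, and fix a real number $\alpha>0$. If the Littlewood-Richardson coefficient $c^\nu_{\lambda\mu}$ is non-zero, must $f^\nu_{\lambda\mu}(\alpha)$ be non-zero? Stanley's positivity conjecture predicts that it must. It is shown here, for every $\alpha>0$ and every $r$, that the answer is yes for a set of triples of density one, and yes for every triple after stretching by almost any integer. It is also shown that for every $\beta>0$ the $\beta$-sum of almost any two spectra has the whole Horn polytope as its support. The proofs rest on a holomorphic interpolation of the structure constants, built from counts of stable quiver representations over finite fields.
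\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Fix $r\geq 2$ and let $\Lambda$ be the set of partitions of length at most $r$. The Jack polynomials $P_\lambda=P^{(\alpha)}_\lambda$, $\lambda\in\Lambda$, form a basis of the symmetric polynomials in $r$ variables. Write
$$
P_\lambda P_\mu=\sum_\nu f^\nu_{\lambda\mu}(\alpha)P_\nu .
$$
Each $f^\nu_{\lambda\mu}$ is a rational function without poles on $\alpha>0$, and $f^\nu_{\lambda\mu}(1)$ is the Littlewood-Richardson coefficient $c^\nu_{\lambda\mu}$. By the work of Klyachko \cite{Kl} and Knutson and Tao \cite{KT}, the triples with $c^\nu_{\lambda\mu}\neq0$ are the lattice points of the cone defined by Horn's inequalities.

\begin{question}
Given $\alpha>0$, is it true that
$$
f^\nu_{\lambda\mu}(\alpha)\neq 0\quad\mbox{if and only if}\quad c^\nu_{\lambda\mu}\neq0\,?
$$
\end{question}

\noindent
If $c^\nu_{\lambda\mu}\neq0$, then $f^\nu_{\lambda\mu}$ has only finitely many zeros. But these zeros move with the triple, so this observation gives no information at a prescribed algebraic value such as $\alpha=3$.

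\subsection{}
Stanley \cite[Conjecture 8.3]{St} conjectured that $f^\nu_{\lambda\mu}$, multiplied by certain products of hook lengths, is a polynomial with non-negative integer coefficients. This would answer the question affirmatively for all $\alpha>0$, and that is the only consequence of the conjecture used by Graham and Hunziker \cite{GH} in their study of Hermitian symmetric spaces. Conversely, by continuity, an affirmative answer for all $\alpha>0$ forces $f^\nu_{\lambda\mu}(\alpha)\geq0$.

We do not prove Stanley's conjecture, and we do not determine any signs. We prove that the answer is yes for every $\alpha>0$ in two asymptotic senses. Call a triple \emph{generic} if it avoids the finitely many walls of \ref{SS:quiver}, which depend only on $r$. Put
$$
k=1/\alpha,\qquad D=2kr(r-1)-\tfrac12(r-1)(3r+2).
$$

\begin{thmA}
Let $\alpha>0$ and $\lambda,\mu,\nu\in\Lambda$, and let $\mathcal E$ be the set of integers $n\geq1$ with $f^{n\nu}_{n\lambda,n\mu}(\alpha)=0$. If $c^\nu_{\lambda\mu}\neq0$, then
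$$
\sum_{n\in\mathcal E}\frac1n<\infty .
$$
Moreover, $\mathcal E$ is then finite if the triple is generic, and it has at most $D$ elements if $k$ is an integer. If $c^\nu_{\lambda\mu}=0$, then $\mathcal E$ contains every $n\geq1$.
\end{thmA}

In particular, the cone spanned by the triples with $f^\nu_{\lambda\mu}(\alpha)\neq0$ is Horn's cone for every $\alpha>0$, and each of its rational rays contains such a triple.

\begin{thmB}
Let $\alpha>0$. Among the triples in $\Lambda^3$ with $c^\nu_{\lambda\mu}\neq0$ and $|\nu|\leq n$, the proportion with $f^\nu_{\lambda\mu}(\alpha)=0$ tends to zero as $n\to\infty$.
\end{thmB}

For a Hermitian symmetric space of rank $r$, it is shown in \cite{GH} that the isotypic components of $S=\CC[\mathfrak p^+]$ satisfy $S_\nu\subseteq S_\lambda\cdot S_\mu$ if and only if $f^\nu_{\lambda\mu}(2/m)\neq0$, where $m$ is a root multiplicity. Both theorems therefore apply to the multiplication in $S$.

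\subsection{}\label{SS:bessel}
The question has a continuous analogue. Let $J(x,\lambda)$, $x\in\CC^r$, $\lambda\in\RR^r$, be the Bessel function of type $A_{r-1}$ with multiplicity $k$, normalized by $J(0,\lambda)=1$. For $\lambda,\mu\in\RR^r$ there is a unique compactly supported symmetric distribution $\delta_\lambda*\delta_\mu$ on $\RR^r$ such that
$$
\bigl(\delta_\lambda*\delta_\mu,\,J(x,\cdot)\bigr)=J(x,\lambda)J(x,\mu)
$$
(see \cite{Tr}). It is called the $\beta$-sum of $\lambda$ and $\mu$, where $\beta=2k$. For $\beta=1,2,4$ it is the law of the spectrum of a sum of two random self-adjoint matrices. For general $\beta$ no such model is known, and positivity is a conjecture (see \cite{GM}). Let $H(\lambda,\mu)$ be the Horn polytope, i.e., the set of decreasingly ordered spectra of $A+B$, where $A$ and $B$ are Hermitian matrices with spectra $\lambda$ and $\mu$.

\begin{thmC}
Let $\beta>0$. The support of $\delta_\lambda*\delta_\mu$ is contained in $S_r\cdot H(\lambda,\mu)$ for all $(\lambda,\mu)$, and is equal to it for Lebesgue almost all $(\lambda,\mu)$.
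\end{thmC}

All three theorems come from Theorem~\ref{SS:main}. It says that on each \emph{closed} chamber of Horn's cone the normalized structure constants are the values of a holomorphic function of polynomial growth. The origin lies in every closed chamber, and the value there is $1$. Hence the function cannot vanish along a ray.

\subsection{Earlier work.}
For $\alpha=1$, Theorem~\ref{SS:main} amounts to the piecewise polynomiality of Littlewood-Richardson coefficients, due to Derksen and Weyman \cite{DW2} and Rassart \cite{Ra}. For general $\alpha$, the question has an affirmative answer when one factor is a row or a column, by Stanley's Pieri rule \cite{St}. Product formulas for triples with $c^\nu_{\lambda\mu}=1$ were found in special cases by Naqvi \cite{Na} and Matveev and Wei \cite{MW}. The general formula has been announced by Safonkin \cite{Sa}, who also records a formal proof reported by Mickler. Bravi and Gandini \cite{BG} extend the program of \cite{GH} to spherical pairs. Coquereaux and Zuber \cite{CZ} study the densities for $\beta=1,4$ and their relation to zonal polynomials.

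Several tools are borrowed. The integral in \ref{SS:quiver} comes from \cite{AMOS}, and the quiver is the one used in \cite{DW1}. Formula \eqref{E:omega} is a flagged form of Reineke's solution of the Harder-Narasimhan recursion \cite{Re}. The decomposition in \ref{SS:open} goes back to Brion \cite{Br} and Lawrence \cite{La}. The principle that the cycles of such integrals are governed by a quantum group at $e^{\pi ik}$ is due to Schechtman and Varchenko \cite{SV}.

\section{A classical example}

\subsection{}\label{SS:example}
Let $r=2$. Up to normalization, $P_\lambda$ is the Gegenbauer polynomial $C^k_a$ with $a=\lambda_1-\lambda_2$. Let $\langle\,\cdot\,\rangle$ denote the mean for the orthogonality measure, and suppose that $s=(a+b+c)/2$ is an integer. Dougall's linearization formula states that
$$
\langle C^k_aC^k_bC^k_c\rangle=\frac{(k)_{s-a}}{(s-a)!}\,\frac{(k)_{s-b}}{(s-b)!}\,\frac{(k)_{s-c}}{(s-c)!}\,\frac{(2k)_s}{(k+1)_s}
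$$
if $a,b,c\leq s$, and that the mean is zero otherwise. Written in terms of gamma functions, the right side is holomorphic and of polynomial growth where $s-a$, $s-b$ and $s-c$ have real part at least $-k/2$. It equals $1$ at the origin. For $r\geq3$ there is no such product formula, but we will see that these analytic properties persist.

\subsection{}\label{SS:carlson}
They will be used through the following standard fact.

\begin{lemma}
{\rm(a)} Let $g\not\equiv0$ be holomorphic and of polynomial growth on a half-plane $\re s>-\epsilon$. Then $\sum 1/n<\infty$, the sum being over the positive integers $n$ with $g(n)=0$.

{\rm(b)} Let $\fc\subseteq\RR^m$ be a translate of an open convex cone. A holomorphic function of polynomial growth on $\fc+i\RR^m$ which vanishes on $\fc\cap\ZZ^m$ is zero.
\end{lemma}

\begin{proof}
Part (a) is the Blaschke condition for the bounded function $g(s)/(s+1+\epsilon)^p$, $p\gg0$. For (b), choose $m$ independent lattice vectors in the cone and apply (a) in each of these directions in turn.
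\end{proof}

\section{Jack polynomials and a constant term}

\subsection{}\label{SS:jack}
The facts recalled in this subsection follow from \cite[Ch.~VI, \S\S6, 10]{Ma}. Call $\lambda\in\ZZ^r$ dominant if $\lambda_1\geq\cdots\geq\lambda_r$, and put
$$
\lambda^*=(-\lambda_r,\ldots,-\lambda_1),\qquad \tl_i=\lambda_i+\tfrac k2(r+1-2i),\qquad \tl_{ij}=\tl_i-\tl_j .
$$
We write $\one_J$ for the indicator vector of a set $J$. Multiplying by powers of $x_1\cdots x_r$ defines a Laurent polynomial $P_\lambda$ for each dominant $\lambda$. Let $\langle\,\cdot\,\rangle$ be the mean over the unit torus for the probability measure proportional to $\Delta_r=\prod_{i\neq j}(1-x_i/x_j)^k$. Then $\langle P_\lambda P_{\mu^*}\rangle=0$ for $\lambda\neq\mu$. We use the two normalizations
$$
p_\lambda=\frac{P_\lambda}{P_\lambda(1,\ldots,1)},\qquad
R_\lambda=P_\lambda\prod_{i<j}\frac{(k(j-i))_{\lambda_i-\lambda_j}}{(k(j-i-1)+1)_{\lambda_i-\lambda_j}},
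$$
and set both equal to zero if $\lambda$ is not dominant. The evaluation and norm formulas say that $R_\lambda=g(\lambda)p_\lambda$, where, up to positive factors depending only on $r$ and $k$,
\begin{equation}\label{E:norm}
g(\lambda)\propto\prod_{i<j}\frac{\Gamma(\tl_{ij}+k)}{\Gamma(\tl_{ij}-k+1)},\qquad
\langle p_\lambda p_{\lambda^*}\rangle^{-1}\propto g(\lambda)\prod_{i<j}\tl_{ij}.
\end{equation}
The Pieri rule for the elementary symmetric function $e_s$ reads
\begin{equation}\label{E:pieri}
e_sp_\lambda=\sum_{|J|=s}\ \prod_{i\in J,\,j\notin J}\Bigl(1+\frac{k}{\tl_{ij}}\Bigr)p_{\lambda+\one_J}.
\end{equation}
Equivalently,
$$
e_sR_\lambda=\sum_{|J|=s}A_J(\lambda)R_{\lambda+\one_J},\qquad
A_J(\lambda)=\prod_{i\in J,\,j\notin J}\Bigl(1+\frac{1-k}{\tl_{ij}}\Bigr).
$$
Finally, the Laplace-Beltrami operator $\cL$ satisfies
$$
\cL P_\lambda=E(\lambda)P_\lambda,\qquad E(\lambda)=\sum_i\lambda_i^2+k\sum_{i<j}(\lambda_i-\lambda_j),
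$$
and $\cL(fh)=f\cL h+h\cL f+2\,\nabla f\cdot\nabla h$, where $\nabla=(x_1\partial_1,\ldots,x_r\partial_r)$.

For triples with $|\lambda|+|\mu|+|\nu|=0$, where $|\lambda|=\sum\lambda_i$, define
$$
Z(\lambda,\mu,\nu)=\langle R_\lambda R_\mu R_\nu\rangle .
$$
This is a rational function of $k$ without poles on $k>0$. By orthogonality, $f^\nu_{\lambda\mu}(\alpha)$ is a positive multiple of $Z(\lambda,\mu,\nu^*)$. For $r=2$, $Z$ is the mean considered in \ref{SS:example}.

\subsection{}\label{SS:unique}
Let $E_s$ be the eigenvalue of $\cL$ on $e_s$, and for $|J|=s$ put
$$
B_J(\lambda)=A_J(\lambda)\bigl(\tfrac12E(\lambda+\one_J)-\tfrac12E(\lambda)-\tfrac16E_s\bigr).
$$
We consider the following equations for a function $F$ of triples. Here $1\leq s\leq r$, $|\lambda|+|\mu|+|\nu|=-s$, and the sums are over $|J|=s$:
\begin{equation}\label{E:P}
\begin{split}
\sum A_J(\lambda)F(\lambda+\one_J,\mu,\nu)&=\sum A_J(\mu)F(\lambda,\mu+\one_J,\nu)\\
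&=\sum A_J(\nu)F(\lambda,\mu,\nu+\one_J),
\end{split}
\end{equation}
\begin{equation}\label{E:W}
\begin{split}
\sum B_J(\lambda)F(\lambda+\one_J,\mu,\nu)&+\sum B_J(\mu)F(\lambda,\mu+\one_J,\nu)\\
&+\sum B_J(\nu)F(\lambda,\mu,\nu+\one_J)=0 .
\end{split}
\end{equation}

\begin{prop}
Let $F$ be a function on the integral triples of sum zero, with values in a field containing $\QQ(k)$, which vanishes on non-dominant triples. Then $F$ satisfies \eqref{E:P} and \eqref{E:W} for all dominant $\lambda,\mu,\nu$ if and only if it is a scalar multiple of $Z$.
\end{prop}

\begin{proof}
Regard $F$ as a trilinear form on symmetric Laurent polynomials, written in the basis $R_\lambda$ and extended by zero outside total degree zero. Equations \eqref{E:P} say that $e_1,\ldots,e_r$, and hence also $e_r^{-1}$, can be moved from one argument to another. So they hold if and only if $F(\lambda,\mu,\nu)=\ell(R_\lambda R_\mu R_\nu)$ for a linear functional $\ell$.

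Put $\partial_f(h)=\nabla f\cdot\nabla h+h\cL f$. Since $2\nabla e_s\cdot\nabla R_\lambda=(\cL-E(\lambda)-E_s)(e_sR_\lambda)$, equation \eqref{E:W} now says that $\ell\circ\partial_{e_s}=0$. This holds for $\ell=\langle\,\cdot\,\rangle$, because $\langle f\cL h\rangle=\langle h\cL f\rangle$ and $\langle\cL(fh)\rangle=0$.

Conversely, suppose that it holds for $\ell$. We have $\partial_1=0$ and
$$
\partial_{ff'}(h)=\partial_f(f'h)+\partial_{f'}(fh).
$$
Hence the $f$ with $\ell\circ\partial_f=0$ form a subalgebra which contains $e_1,\ldots,e_r$ and $e_r^{-1}$, and so contains everything. Taking $f=P_\lambda$ and $h=1$ gives $E(\lambda)\ell(P_\lambda)=0$. Thus $\ell(P_\lambda)=0$ for $\lambda\neq0$, i.e., $\ell$ is a multiple of $\langle\,\cdot\,\rangle$.
\end{proof}

\subsection{}\label{SS:quiver}
Let $Q$ be the quiver with three arms $1\to2\to\cdots\to r$, glued at the central vertex $r$. Let $\bd$ be the dimension vector with entry $m$ at the $m$-th vertex of each arm. To a triple of sum zero we attach the weight $\theta$ with entry $\lambda_m-\lambda_{m+1}$ at the $m$-th vertex of the first arm ($m<r$), similarly for $\mu$ and $\nu$ on the other arms, and with entry $\lambda_r+\mu_r+\nu_r$ at the center. The weights of integral triples are the lattice points of
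$$
\Theta=\{\theta\mid\theta(\bd)=0\}\simeq\RR^{3r-3}.
$$
The number $Z(\lambda,\mu,\nu)$ depends only on $\theta$, and we write it as $Z(\theta)$.

Let $I$ be a set colored by the vertices of $Q$, with $\bd_p$ elements of color $p$. Its cardinality is $M=r+\frac32r(r-1)$. A subset $S\subseteq I$ has a dimension vector $\dim S$, and we write $\theta(S)=\theta(\dim S)$ and $\theta_u=\theta(\{u\})$. For distinct $u,v\in I$ let
$$
\chi(u,v)=\begin{cases}
1&\mbox{if $u$ and $v$ have the same color,}\\
-1&\mbox{if there is an arrow from the color of $u$ to that of $v$,}\\
0&\mbox{otherwise.}
\end{cases}
$$
If $S,S'$ are disjoint, the sum of $\chi$ over $S\times S'$ is the Euler form $\chi(\dim S,\dim S')$. Recall that $\chi(\dim W,\dim W')=\dim\operatorname{Hom}(W,W')-\dim\operatorname{Ext}^1(W,W')$ for representations $W,W'$ of $Q$. A direct count gives
\begin{equation}\label{E:D}
\sum_{u\neq v}\chi(u,v)=-2r(r-1),\qquad D=2kr(r-1)-(M-1).
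\end{equation}

The hyperplanes $\theta(S)=0$, $\emptyset\neq S\neq I$, are the \emph{walls} of $\Theta$. They are proper subspaces, since $\bd$ has an entry equal to $1$. The components of their complement are the \emph{chambers}.

Using principal branches, put
$$
\Phi^k=\prod_{u\neq v}(1-x_v/x_u)^{k\chi(u,v)},\qquad C(k)=\prod_p\frac{\Gamma(1+k\bd_p)}{\Gamma(1+k)^{\bd_p}} .
$$

\begin{lemma}
For a dominant triple and $k>0$,
\begin{equation}\label{E:CT}
Z(\theta)=C(k)^{-1}\int\Phi^k\prod_{u\in I}x_u^{\theta_u},
\end{equation}
where the integral is the Haar mean over a torus on which $|x_u|$ depends only on the color of $u$ and strictly decreases along arrows. For small $k$ one may use the unit torus.
\end{lemma}

\begin{proof}
By Dyson's constant term identity, $C(k)^{-1}$ normalizes the weight $\Delta_m$ at each vertex to have mass one. Let $\kappa$ be a partition of length at most $m$. Take $m$ variables $y_j$ and $m+1$ variables $x_i$ with $|x_i|<|y_j|$. By the Cauchy identity and the norm formula \cite[Ch.~VI, (10.37)]{Ma}, the mean of $P_\kappa(y)\prod_{i,j}(1-x_i/y_j)^{-k}$ against $\Delta_m(y)$ is
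$$
P_\kappa(x)\prod_{i=1}^m\frac{(k(m+1-i))_{\kappa_i}}{(k(m-i)+1)_{\kappa_i}} .
$$
Apply this for $m=1,\ldots,r-1$ with $\kappa_i=\lambda_i-\lambda_{m+1}$. The first arm, together with the factor $(x_1\cdots x_r)^{\lambda_r}$ at the center, then integrates to $R_\lambda$. The other arms give $R_\mu$ and $R_\nu$. For small $k$, H\"older's inequality and dominated convergence allow all radii to tend to $1$.
\end{proof}

\section{Stable representations over finite fields}

\subsection{}
A representation $V$ of $Q$ with $\theta(V):=\theta(\dim V)=0$ is \emph{$\theta$-semistable} if $\theta(W)\leq0$ for all subrepresentations $W$. It is \emph{stable} if the inequality is strict for $0\neq W\neq V$. Let $\cC\subseteq\Theta$ be the set of $\theta$ for which there is a $\theta$-semistable complex representation of dimension $\bd$. By \cite{Ki} and \cite{DW1}, $\cC$ is Horn's cone. That is, it is a closed convex cone with non-empty interior, bounded by walls, whose lattice points are the weights of the dominant triples with $c_{\lambda\mu}^{\nu^*}\neq0$. The chambers contained in $\cC$ will be called \emph{Horn chambers}.

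The semistable representations of a given dimension form an open subscheme of an affine space over $\ZZ$. Hence they exist over $\CC$ if and only if they exist over some finite field. In that case their proportion among all representations over $\FF_L$ tends to $1$ as the prime $L$ tends to infinity.

\subsection{}\label{SS:omega}
Let $w$ be a total order on $S\subseteq I$, and let $L$ be a prime power. Let $X_w$ be the set of representations of $Q$ on the graded space $\FF_L^S$ in which every initial segment of $w$ spans a subrepresentation. If $\theta(S)=0$, let $\omega^\theta_w(L)$ be the proportion of $\theta$-semistable elements of $X_w$.

For an ordered set partition $B=(B_1,\ldots,B_l)$ of $S$, put
$$
\iota(B,w)=\sum\chi(u,v),
$$
summed over the pairs with $v<_wu$ for which $u$ lies in an earlier block than $v$. Consider the orbit of the coordinate flag defined by $B$ under the graded automorphisms which preserve the flag defined by $w$. These orbits are the Schubert cells. The pairs with $\chi(u,v)=1$ in the sum count the dimension of the cell. The pairs with $\chi(u,v)=-1$ count the matrix entries of $V\in X_w$ which must vanish for $V$ to preserve the coordinate flag. Therefore:
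\begin{equation}\label{E:cell}
\mbox{on average, $V\in X_w$ preserves $L^{\iota(B,w)}$ flags in the cell of $B$.}
\end{equation}
Given that $V$ preserves the coordinate flag, its subquotients are independent and uniformly distributed in the sets $X_{w|B_i}$.

\begin{lemma}
The function $\omega_w^\theta$ is the Laurent polynomial
\begin{equation}\label{E:omega}
\omega^\theta_w(L)=\sum_B(-1)^{l-1}L^{\iota(B,w)},
\end{equation}
where the sum is over all $B$ with $\theta(B_1\cup\cdots\cup B_j)>0$ for $0<j<l$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the poset of subrepresentations $W\subseteq V$ with $\theta(W)>0$. It is empty exactly when $V$ is semistable. Otherwise choose $H\in\mathcal P$ with $\theta(H)$ maximal. For $W\in\mathcal P$ we have
$$
\theta(W+H)=\theta(W)+\theta(H)-\theta(W\cap H)>0,
$$
so the inclusions $W\subseteq W+H\supseteq H$ contract $\mathcal P$ to a point. Hence the sum of $(-1)^{l-1}$ over all chains $W_1\subsetneq\cdots\subsetneq W_{l-1}$ in $\mathcal P$, $l\geq1$, is $1$ if $V$ is semistable and $0$ if not. Now average over $X_w$, using \eqref{E:cell}.
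\end{proof}

Now let $S=I$ and let $\theta$ lie in a chamber $\fc$. Then $\omega_w^\theta$ depends only on $\fc$, and we write it as $\omega^\fc_w$. For a total order $\pi=(\pi_1,\ldots,\pi_M)$ on $I$, let $S_j(\pi)=\{\pi_1,\ldots,\pi_j\}$ and
$$
\Pos(\pi)=\{j<M\mid\theta(S_j(\pi))>0\},\qquad \Des_w(\pi)=\{j<M\mid\pi_{j+1}<_w\pi_j\}.
$$
Listing the blocks of $B$ in turn, each in the order $w$, gives an order $\pi$ with $\iota(\pi,w)=\iota(B,w)$. (Here $\pi$ is viewed as a partition into singletons.) The terms of \eqref{E:omega} which give a fixed $\pi$ correspond to the sets of cut points lying between $\Des_w(\pi)$ and $\Pos(\pi)$. They cancel unless these two sets agree, so
\begin{equation}\label{E:omega2}
\omega^\fc_w(L)=\sum_{\pi:\ \Des_w(\pi)=\Pos(\pi)}(-1)^{|\Pos(\pi)|}L^{\iota(\pi,w)} .
\end{equation}

\subsection{}\label{SS:decay}
For $S\subseteq I$ put $d(S)=-\chi(\bd-\dim S,\dim S)$. The next lemma is the reason why our integrals will still converge at infinity when $\theta=0$.

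\begin{lemma}
Suppose that $\omega^\fc_w\neq0$. Then $\fc$ is a Horn chamber, and for $0<j<M$ we have $\theta(S_j(w))<0$ on $\fc$ and $d(S_j(w))\geq1$.
\end{lemma}

\begin{proof}
For some $L$ there is a semistable $V\in X_w$. It is stable because $\theta$ lies on no wall. Let $W$ be the subrepresentation spanned by $S_j(w)$; then $\theta(W)<0$. Every non-zero endomorphism of $V$ is invertible. Hence $\operatorname{Hom}(V/W,W)=0$, and $V$ is indecomposable, so that $\operatorname{Ext}^1(V/W,W)\neq0$.
\end{proof}

\subsection{}\label{SS:wall}
Let $\fc$ be a Horn chamber and let $\fc'$ be a chamber which shares a facet with it. Choose a point $\theta^0$ of this facet so general that the integral vectors annihilated by $\theta^0$ form a lattice $K$ of rank two. Write $\omega^0$ for $\omega^{\theta^0}$.

\begin{lemma}
Either $\omega^\fc_w=\omega^{\fc'}_w$ for all $w$, or there is a decomposition $\bd=\ba+\bb$ in $K$, with $\theta(\ba)<0$ on $\fc$, which has the following properties.
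\begin{itemize}
\item[(a)] Over any field, a $\theta^0$-semistable representation of dimension $\bd$ which is not stable has exactly two stable composition factors, of dimensions $\ba$ and $\bb$.
\item[(b)] We have $\omega^\fc_w-\omega^{\fc'}_w=\xi^{\ba}_w-\xi^{\bb}_w$, where
$$
\xi^{\ba}_w=\sum_{\dim S=\ba}\omega^0_{w|S}\ \omega^0_{w|I\setminus S}\ L^{\iota((S,\,I\setminus S),w)}
$$
and $\xi^{\bb}_w$ is defined in the same way.
\item[(c)] We have $\chi(\bb,\ba)<0$ and $\chi(\ba,\bb)\leq0$. If $\fc'$ is a Horn chamber, then $\chi(\ba,\bb)<0$.
\end{itemize}
\end{lemma}

\begin{proof}
If over every finite field all $\theta^0$-semistable representations of dimension $\bd$ are stable, then the first alternative holds. Assume that this is not the case.

(a) The \emph{jumps} of a dimension vector are its successive differences along the arms, starting from $0$. All jumps of $\bd$ equal $1$. An indecomposable representation either has injective maps, and hence non-negative jumps, or is an interval module on one arm, away from the center. Since $\theta^0\in\cC$, its non-central entries are non-negative.

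Suppose first that they are all positive. Then no stable factor is an interval module of this kind. So the jump vectors of the factors have entries $0,1$ and disjoint supports. They are linearly independent, and therefore there are exactly two factors. Their dimension vectors are the only elements of $K\setminus\{0,\bd\}$ with jumps in $\{0,1\}$, so they depend only on $\theta^0$.

Suppose next that $\theta^0$ vanishes at a non-central vertex $p$, with unit vector $\mathbf e_p$. Then $K=\ZZ\bd+\ZZ\mathbf e_p$. One factor has dimension $\bd-j\mathbf e_p$, and the other $j$ factors are simple. Its jump at $p$ is $1-j\geq0$, so $j=1$. This proves (a).

(b) Let $N_\ba(V)$ be the number of subrepresentations $W$ of dimension $\ba$ such that $W$ and $V/W$ are $\theta^0$-semistable, and define $N_\bb(V)$ likewise. Since $\ba\neq\bb$, these numbers are $0$ or $1$ by (a). Also by (a), $V$ is semistable for $\fc$ if and only if it is $\theta^0$-semistable and $N_\bb(V)=0$. The same holds for $\fc'$ with $N_\ba$. So the two indicator functions differ by $N_\ba-N_\bb$, and (b) follows from \eqref{E:cell}.

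(c) There are no non-zero maps between stable representations of dimensions $\ba$ and $\bb$, so both Euler forms are $\leq0$. As the prime $L$ grows, the average of $N_\ba$ over all representations is $L^{\chi(\ba,\bb)}(1+o(1))$. If $\chi(\ba,\bb)=0$, the proportion of representations which are semistable for $\fc'$ therefore tends to $0$, and $\fc'$ is not a Horn chamber. The same argument with $N_\bb$ and $\fc$ shows that $\chi(\bb,\ba)\neq0$.
\end{proof}

\section{Reduction to real integrals}

\subsection{}\label{SS:cont}
Let $\mathfrak t=\RR^I/\RR\one_I$, with the Lebesgue measure for which the image of $\ZZ^I$ has covolume one. We write $x_u=e^{t_u}$ and $\theta(t)=\sum\theta_ut_u$, and we now allow $\theta$ and $k$ to be complex. For a total order $w$ on $I$, with initial segments $S_j=S_j(w)$, define
$$
\cI_w(\theta,k)=\int_{t_{w_1}>\cdots>t_{w_M}}e^{\theta(t)}\,|\Phi(t)|^k\,dt .
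$$
The region of integration consists of the points $t=\sum_{j<M}y_j\one_{S_j}$ with $y_j>0$. Put $y_{ij}=y_i+\cdots+y_{j-1}$ and $\kappa_{ij}=\chi(w_i,w_j)+\chi(w_j,w_i)$. Then
\begin{equation}\label{E:abs}
|\Phi|=e^{-\sum d(S_j)y_j}\prod_{i<j}(1-e^{-y_{ij}})^{\kappa_{ij}}=H_w(y)\prod_{i<j}y_{ij}^{\kappa_{ij}},
\end{equation}
where $H_w$ is positive and real analytic on $\RR^{M-1}$. Let $U_w$ be the convex set
$$
U_w=\{(\theta,k)\mid \re k>0,\ \ \re\theta(S_j)<d(S_j)\re k\ \mbox{ for }0<j<M\}.
$$
The integral converges at the points of $U_w$ where $\re k$ is small.

\begin{lemma}
The function $\cI_w$ extends meromorphically to $U_w$, with poles only at a discrete set of values of $k$. Given $k_0$ and $\epsilon>0$, there is a $p$ such that $(k-k_0)^p\,\cI_w=O((1+|\theta|)^p)$ for $k$ near $k_0$, uniformly on the set where $\re\theta(S_j)\leq d(S_j)\re k-\epsilon$ for all $j$.
\end{lemma}

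\begin{proof}
Let $T_w(k)$ be the function $\prod y_{ij}^{k\kappa_{ij}}$ on the positive orthant, extended by zero. It is locally integrable for small $|\re k|$. By resolution of singularities \cite{At} it continues to a meromorphic family of distributions supported on the closed orthant. These are homogeneous, and hence tempered. We have
\begin{equation}\label{E:pair}
\cI_w(\theta,k)=\bigl(T_w(k),\ e^{\sum\theta(S_j)y_j}H_w(y)^k\bigr).
\end{equation}
Here the second argument is multiplied by a cutoff which is $1$ near the orthant and is supported where all $y_j\geq-1/(1+|\theta|)$. On $U_w$ the product is a Schwartz function. On the stated set, each of its seminorms is bounded by a power of $1+|\theta|$.
\end{proof}

\subsection{}\label{SS:open}
Let $q=e^{\pi ik}$ and $\sigma(w)=\sum_{v<_wu}\chi(u,v)$. For a chamber $\fc$, define
\begin{equation}\label{E:F}
F_\fc(\theta,k)=\frac{(2\pi i)^{1-M}}{C(k)}\sum_wq^{-\sigma(w)}\,\omega^\fc_w(q^2)\ \cI_w(\theta,k),
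\end{equation}
omitting the orders with $\omega_w^\fc=0$. By Lemma~\ref{SS:decay}, $F_\fc=0$ unless $\fc$ is a Horn chamber. By the same lemma, $F_\fc$ is meromorphic on the convex set
$$
U_\fc=\{(\theta,k)\mid\re k>0,\ \ \re\theta(S)<\re k\mbox{ for all $S$ which are negative on }\fc\}.
$$

\begin{prop}
If $\theta$ is a lattice point of the open Horn chamber $\fc$, then $F_\fc(\theta,k)=Z(\theta)$.
\end{prop}

\begin{proof}
Both sides are meromorphic on $\re k>0$. So we may take $k>0$ small and use \eqref{E:CT} on the unit torus, parametrized by $t=i\phi$ with $\phi\in\mathfrak t/2\pi\ZZ^I$.

The hyperplanes $\phi_u-\phi_v\in2\pi\ZZ$ cut $\mathfrak t$ into simplices with vertices in $2\pi\ZZ^I$. At a vertex $p$ of such a simplex $A$, the edges point in the directions $\one_{S_j(\pi)}$ for a unique order $\pi$. Modulo translations, each order belongs to exactly one pair $(A,p)$. Let $s_j=-1$ for $j\in\Pos(\pi)$ and $s_j=1$ otherwise, and let $K_\pi$ be the cone spanned by the vectors $s_j\one_{S_j(\pi)}$. Note that $\theta\leq-1$ on each of these vectors. We claim that
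\begin{equation}\label{E:brion}
\int_Ah(i\phi)\,d\phi=i^{1-M}\sum_p(-1)^{|\Pos(\pi)|}\int_{K_\pi}h(t+ip)\,dt
\end{equation}
for $h=e^\theta\Phi^k$. This function is holomorphic on the tube $\mathfrak t+i\operatorname{int}A$, and on the right we take its boundary values from that tube.

If $h=e^\eta$, where $\eta$ is a complex linear form with $\re\eta=\theta$, then \eqref{E:brion} is the elementary formula
$$
\int_Ae^{i\eta(\phi)}\,d\phi=\sum_p e^{i\eta(p)}\prod_{j<M}\bigl(-i\eta(\one_{S_j(\pi)})\bigr)^{-1}.
$$
It holds equally for a smaller homothetic simplex $A'\subset\operatorname{int}A$. Let $(t,t)$ be a positive definite quadratic form, extended holomorphically, and let $\epsilon>0$. The function $\Phi^ke^{-\epsilon(t,t)}$ has Gaussian decay in the tube. By Fourier inversion it is a superposition of exponentials with purely imaginary exponents, converging absolutely and uniformly on $\mathfrak t+iA'$. So \eqref{E:brion} holds for $A'$ and $h=e^\theta\Phi^ke^{-\epsilon(t,t)}$. Since $|1-z|\geq|1-|z||$, there is a constant $c$ such that, for real $t$ and all $\phi$,
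$$
|\Phi^k(t+i\phi)|\leq c\,e^{ck|t|}\prod_{\chi(u,v)=-1}|1-e^{t_v-t_u}|^{-k}.
$$
For small $k$ the right side is integrable against $e^{\theta(t)}$ on $K_\pi$. Letting $\epsilon\to0$ and then $A'\to A$ proves the claim.

The cone $K_\pi$ is the union of the regions $t_{w_1}\geq\cdots\geq t_{w_M}$ with $\Des_w(\pi)=\Pos(\pi)$. Inside such a region, $1-e^{t_v-t_u}$ is negative exactly when $v<_wu$. Its boundary argument is then $-\pi$ if $v$ precedes $u$ in the order attached to $(A,p)$, and $+\pi$ otherwise. Also $e^{\theta(ip)}=1$. Hence on this region
$$
h(t+ip)=q^{-\sigma(w)+2\iota(\pi,w)}e^{\theta(t)}|\Phi(t)|^k .
$$
Sum \eqref{E:brion} over all $A$, divide by the volume $(2\pi)^{M-1}$ of the torus, and compare with \eqref{E:omega2}.
\end{proof}

\begin{cor}
Let $\fc$ be a Horn chamber and let $k_0>0$. Then $F_\fc$ has no pole along $k=k_0$, and $F_\fc(\,\cdot\,,k_0)$ satisfies \eqref{E:P} and \eqref{E:W} at all complex triples where the terms are defined.
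\end{cor}

\begin{proof}
The leading polar coefficient at $k_0$ is of polynomial growth by Lemma~\ref{SS:cont}. It vanishes at the lattice points of $\fc$, since $Z$ has no pole. So it is zero by Lemma~\ref{SS:carlson}. After denominators are cleared, the equations are relations between holomorphic functions of polynomial growth. By Proposition~\ref{SS:unique} they hold at the lattice points of a translate of $\fc$. Apply Lemma~\ref{SS:carlson} again, and then analytic continuation on a convex domain.
\end{proof}

\section{Wall crossing and interpolation}

\subsection{}\label{SS:cross}
The proof of Proposition~\ref{SS:open} breaks down on the walls, and in particular at the origin. We reach these points indirectly. The starting point is that any given $\theta$ satisfies $(\theta,k)\in U_\fc$ for \emph{all} chambers $\fc$ once $k$ is large.

\begin{prop}
Let $\theta$ be any lattice point of $\Theta$. For large $k$, the value $F_\fc(\theta,k)$ is the same for all Horn chambers $\fc$. It is zero if $\theta\notin\cC$.
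\end{prop}

\begin{proof}
Let $\fc,\fc',\theta^0$ be as in \ref{SS:wall}. In the first case of Lemma~\ref{SS:wall} we have $F_\fc=F_{\fc'}$, so consider the second. Call $(S,w',w'')$ admissible if $\dim S=\ba$, and $w'$ and $w''$ are orders on $S$ and $I\setminus S$ with $\omega^0_{w'}\omega^0_{w''}\neq0$. Let $U$ be the intersection of $U_\fc$, $U_{\fc'}$ and the sets $U_w$ for all shuffles $w$ of admissible $w'$ and $w''$.

By Lemma~\ref{SS:wall}(a), the $\theta^0$-semistable representations counted by $\omega^0_{w'}\omega^0_{w''}$ are stable. So $\theta^0$ is negative on every non-empty proper initial segment of a shuffle, except for $S$ and $I\setminus S$. Adding a large multiple of $\theta^0$ to $\theta$ therefore satisfies all the inequalities defining $U$, except those which involve only $\theta(\ba)$ and $k$. For some $c>0$, the latter hold whenever
\begin{equation}\label{E:strip}
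\chi(\ba,\bb)\re k<\re\theta(\ba)<-\chi(\bb,\ba)\re k,\qquad|\re\theta(\ba)|<c\re k .
\end{equation}
By Lemma~\ref{SS:wall}(c), the convex set $U$ thus contains points with any given $k>0$.

Take $(\theta,k)\in U$ with $k>0$ small, and an admissible $(S,w',w'')$. Write $\Phi=\Phi_0\Phi_1$, where $\Phi_1$ collects the factors for which exactly one of $u,v$ lies in $S$. For $0<\operatorname{Im}z<2\pi$, consider
$$
G(z)=\int e^{\theta(t+z\one_S)}\,|\Phi_0(t)|^k\ \Phi_1^k(t+z\one_S)\,dt .
$$
The integral is over those $t\in\mathfrak t$ which decrease along $w'$ and along $w''$. This set is the union of the regions belonging to the shuffles $w$. On each of them the integrand is bounded by a multiple of
$$
e^{\sum(\re\theta(S_j)-kd(S_j))y_j}\prod_{\kappa_{ij}<0}(1-e^{-y_{ij}})^{-k},
$$
uniformly for bounded $\re z$. So $G$ is holomorphic. The domain of integration is invariant under $\RR\one_S$, so $G$ is invariant under real translations, and hence constant. Comparing the limits $z\to0$ and $z\to2\pi i$, with the phases computed as in \ref{SS:open}, gives
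$$
\sum_wq^{-\sigma(w)+2\iota((S,\,I\setminus S),w)}\cI_w=e^{2\pi i\theta(\ba)}\sum_wq^{-\sigma(w)+2\iota((I\setminus S,\,S),w)}\cI_w ,
$$
where $w$ runs over the shuffles. Multiply by $\omega^0_{w'}(q^2)\,\omega^0_{w''}(q^2)$ and sum over all admissible $(S,w',w'')$. By Lemma~\ref{SS:wall}(b),
$$
F_\fc-F_{\fc'}=\bigl(e^{2\pi i\theta(\ba)}-1\bigr)\frac{(2\pi i)^{1-M}}{C(k)}\sum_wq^{-\sigma(w)}\xi^\bb_w(q^2)\,\cI_w .
$$
By analytic continuation this holds on all of $U$.

Let $m$ be an integer, with $m\geq1$ if $\fc'$ is not a Horn chamber. Fix a large real $k$ which is not a pole of any $\cI_w$. By Lemma~\ref{SS:wall}(c), the value $\theta(\ba)=m$ satisfies \eqref{E:strip}. So $F_\fc-F_{\fc'}$ vanishes on a non-empty open subset of the hyperplane $\theta(\ba)=m$. By convexity it vanishes on the whole intersection of this hyperplane with $U_\fc\cap U_{\fc'}$.

Since $\cC$ is convex, any two Horn chambers are joined by a sequence of adjacent Horn chambers. This proves the first assertion. If $\theta\notin\cC$, choose a facet of $\cC$ whose inequality $\theta$ violates. Let $\fc\subseteq\cC$ and $\fc'\not\subseteq\cC$ be adjacent across it. The first case of Lemma~\ref{SS:wall} cannot occur, since $\omega^\fc_w\neq0$ for an order $w$ such that $X_w$ consists of all representations. Thus $\theta(\ba)\geq1$, and $F_\fc(\theta,k)=F_{\fc'}(\theta,k)=0$.
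\end{proof}

\subsection{}\label{SS:main}
We can now prove the interpolation theorem.

\begin{thm}
Let $k>0$ and let $\fc$ be a Horn chamber. The function $F_\fc=F_\fc(\,\cdot\,,k)$ is holomorphic and of polynomial growth on the set where $\re\theta(S)<k/2$ for all $S$ which are negative on $\fc$. It satisfies
$$
F_\fc(\theta)=Z(\theta)
$$
at every lattice point of the closure of $\fc$. In particular, $F_\fc(0)=1$. Furthermore, $Z(\theta)=0$ at the lattice points outside $\cC$.
\end{thm}

\begin{proof}
The first assertion follows from Lemma~\ref{SS:cont}, Corollary~\ref{SS:open} and the maximum principle in $k$.

Now let $k$ vary. By Proposition~\ref{SS:cross}, each lattice point $\theta$ determines an element $F(\theta)$, independent of the Horn chamber, of the field of functions meromorphic on some right half-plane in $k$. We have $F(\theta)=0$ outside $\cC$, and in particular for non-dominant triples. The denominators $\tl_{ij}$ do not vanish at dominant weights. So by Corollary~\ref{SS:open} and Proposition~\ref{SS:unique}, $F=cZ$ for an element $c$ of this field.

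At a lattice point of an open Horn chamber we know that $F=Z$. There $Z\neq0$, because its value at $k=1$ is a positive Littlewood-Richardson coefficient. Hence $c=1$, and it follows that $Z$ vanishes outside $\cC$. If $\theta$ is a lattice point of the closure of $\fc$, then $F_\fc(\theta,k)$ is meromorphic on the whole half-plane $\re k>0$. It equals $Z(\theta)$ for large $k$, and therefore for all $k$.
\end{proof}

\subsection{}\label{SS:A}
{\it Proof of Theorem~A.}
Both coefficients vanish unless $|\nu|=|\lambda|+|\mu|$. So assume this, and let $\theta$ be the weight of $(\lambda,\mu,\nu^*)$. If $c^\nu_{\lambda\mu}=0$, then $n\theta\notin\cC$, and $Z(n\theta)=0$ for all $n\geq1$.

Otherwise $\theta$ lies in the closure of a Horn chamber $\fc$. By Theorem~\ref{SS:main}, the function $s\mapsto F_\fc(s\theta)$ is holomorphic and of polynomial growth on a half-plane $\re s>-\epsilon$. It equals $Z(n\theta)$ at $s=n$, and $1$ at $s=0$. Lemma~\ref{SS:carlson} gives $\sum_{n\in\mathcal E}1/n<\infty$.

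Suppose that $k$ is an integer. Then \eqref{E:CT} expresses $Z$ as a finite linear combination of translates of the partition function of a list of vectors $\one_{\{u\}}-\one_{\{v\}}$. This list is totally unimodular, and the hyperplanes which it spans are of the form $\theta(S)=0$. By \cite{Stu}, $Z$ agrees with a polynomial on the lattice points of a translate of $\fc$. So $F_\fc$ is a polynomial, by Lemma~\ref{SS:carlson}. Proposition~\ref{SS:asymp} below shows that its degree is $D$, whence $|\mathcal E|\leq D$. The same proposition shows, for every $k>0$, that $\mathcal E$ is finite if $\theta\in\fc$. \hfill\qed

\section{Asymptotics and Bessel functions}

\subsection{}\label{SS:asymp}
The value at the origin also controls the behavior at infinity.

\begin{prop}
Let $k>0$ and let $\fc$ be a Horn chamber. There are real analytic functions $\varrho_j$ on $\fc$, homogeneous of degree $D-j$, such that
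$$
F_\fc(s\theta)\sim\sum_{j\geq0}\varrho_j(\theta)s^{D-j}\qquad(s\to+\infty),
$$
locally uniformly in $\theta$ and with all derivatives in $\theta$. Moreover:
\begin{itemize}
\item[(a)] for each $\theta\in\fc$, some $\varrho_j(\theta)$ is non-zero;
\item[(b)] $\varrho_0$ is not identically zero.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{E:pair}, \eqref{E:D} and the homogeneity of $T_w$,
$$
\epsilon^D\,\cI_w(\theta/\epsilon,k)=\bigl(T_w(k),\ e^{\sum\theta(S_j)y_j}H_w(\epsilon y)^k\bigr).
$$
For the orders which occur in \eqref{E:F} and for $\re\theta\in\fc$, the right side is smooth in $\epsilon\in[0,1]$, holomorphic in $\theta$, and meromorphic in $k$. So the same is true of $\epsilon^DF_\fc(\theta/\epsilon,k)$. Its polar coefficients at a real $k>0$ vanish for $\epsilon>0$, and hence for $\epsilon=0$ as well. Taylor's formula in $\epsilon$ gives the expansion, and shows that the $\varrho_j$ are holomorphic in $k$ near the positive axis.

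(a) Fix $\theta\in\fc$. In each $\cI_w$ write $y=\tau\eta$, where $\eta$ lies in the compact simplex $\eta_j\geq0$, $\sum\theta(S_j)\eta_j=-1$. For small $k$ and $s>0$ we obtain
$$
F_\fc(s\theta,k)=\int_0^\infty e^{-s\tau}\tau^{-D-1}m(\tau,k)\,d\tau .
$$
Here $m$ is a linear combination of pairings of $H_w(\tau\eta)^k$ with distributions supported on these simplices. As in Lemma~\ref{SS:cont}, $m$ is meromorphic in $k$. It is real analytic in $\tau\in\RR$, and of polynomial growth for $\tau\geq0$. Let $m_j(k)$ be its Taylor coefficients at $\tau=0$. By analytic continuation, for every integer $N>\re D$ with $N\geq0$,
\begin{equation}\label{E:watson}
F_\fc(s\theta,k)=\sum_{j<N}\Gamma(j-D)m_js^{D-j}+\int_0^\infty e^{-s\tau}\tau^{-D-1}\Bigl(m-\sum_{j<N}m_j\tau^j\Bigr)d\tau .
\end{equation}
Hence $m_j=\varrho_j(\theta)/\Gamma(j-D)$.

Suppose that all $\varrho_j(\theta)$ vanish at $k=k_0>0$. Since $1/\Gamma$ is entire, all $m_j$ are holomorphic and zero at $k_0$. By analyticity in $\tau$, the function $m$ has no pole at $k_0$, and $m(\tau,k_0)=0$ for all $\tau$. Now \eqref{E:watson} gives $F_\fc(s\theta,k_0)=0$ for all $s>0$. This contradicts $F_\fc(0)=1$.

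(b) By (a), there is a least $j$ with $\varrho_j\not\equiv0$. Regard $F_\fc$ as a function on $(\RR^r)^3$ which depends only on the differences $\lambda_i-\lambda_{i+1}$, $\mu_i-\mu_{i+1}$, $\nu_i-\nu_{i+1}$. We apply \eqref{E:W} with $J=\{i\}$, for which
$$
B_i(\lambda)=A_i(\lambda)\bigl(\tl_i+\tfrac13-\tfrac k6(r-1)\bigr).
$$
The partial fraction expansion of $\prod_i(1+(1-k)/(z-\tl_i))$ shows that
$$
\sum_iA_i(\lambda)=r,\qquad\sum_iA_i(\lambda)\tl_i=|\lambda|+(1-k)\tbinom r2 .
$$
So if $|\lambda|+|\mu|+|\nu|=-1$, the $3r$ coefficients in \eqref{E:W} add up to exactly $-D$.

Let $(\lambda^0,\mu^0,\nu^0)$ have weight $\theta\in\fc$. Take $s(\lambda^0,\mu^0,\nu^0)$ and subtract $1/r$ from each entry of the first vector. At this triple $B_i(\lambda)=s\lambda^0_i+O(1)$, and
$$
F_\fc(\lambda+\one_{\{i\}},\mu,\nu)=F_\fc(s\theta)+\frac{\partial F_\fc}{\partial\lambda_i}(s\theta)+O(s^{D-j-2}).
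$$
The same holds for $\mu$ and $\nu$. By Euler's identity for homogeneous functions, the coefficient of $s^{D-j}$ in \eqref{E:W} is $-D\varrho_j+(D-j)\varrho_j=-j\varrho_j$. It must vanish, so $j=0$.
\end{proof}

\subsection{}
{\it Proof of Theorem~B.}
The triples in question are the lattice points of $n\Pi$, where $\Pi$ is a convex polytope of full dimension in the hyperplane $|\nu|=|\lambda|+|\mu|$. The weight of $(\lambda,\mu,\nu^*)$ defines a surjective linear map from this hyperplane to $\Theta$. Let $Y\subseteq\Pi$ be the set of points which map to a wall or to a zero of one of the functions $\varrho_0$. It is closed, and it has measure zero by Proposition~\ref{SS:asymp}(b). If $\Pi'\subseteq\Pi\setminus Y$ is compact, then at the lattice points of $n\Pi'$ we have
$$
Z(\theta)=n^D\varrho_0(\theta/n)+O(n^{D-1}),
$$
which is non-zero for large $n$. We may take for $\Pi'$ a finite union of cubes whose volume is arbitrarily close to that of $\Pi$. \hfill\qed

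\subsection{}\label{SS:limit}
It remains to pass to Bessel functions. Let $\lambda,\mu\in\RR^r$ be decreasing, and choose dominant integral $\lambda^n,\mu^n$ with $\lambda^n/n\to\lambda$ and $\mu^n/n\to\mu$. Write
$$
p_{\lambda^n}\,p_{\mu^n}=\sum_\nu a_n(\nu)\,p_\nu .
$$
The $a_n(\nu)$ are not known to be non-negative, so the following lemma needs an argument.

\begin{lemma}
For every symmetric $\psi\in C_c^\infty(\RR^r)$,
$$
\sum_\nu a_n(\nu)\,\psi(\tilde\nu/n)\longrightarrow(\delta_\lambda*\delta_\mu,\psi).
$$
\end{lemma}

\begin{proof}
Let $V(x)=\prod_{i<j}|x_i-x_j|$ and $\hat\psi(x)=\int\psi(z)J(-ix,z)V(z)^{2k}dz$. By the inversion formula for the Dunkl transform \cite{dJ}, $(\delta_\lambda*\delta_\mu,\psi)$ is a constant multiple of
\begin{equation}\label{E:dunkl}
\int_{\RR^r}\hat\psi(x)J(ix,\lambda)J(ix,\mu)V(x)^{2k}\,dx .
\end{equation}
The sum in the lemma equals $\langle\psi_n\,p_{\lambda^n}p_{\mu^n}\rangle$, where
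$$
\psi_n=\sum_\nu\psi(\tilde\nu/n)\,\frac{p_{\nu^*}}{\langle p_\nu p_{\nu^*}\rangle}.
$$
On the unit torus $|p_\nu|\leq1$, since $P_\nu$ has non-negative coefficients. By \cite[\S4]{OO}, $p_{\lambda^n}(e^{ix/n})\to J(ix,\lambda)$. With $b=r+kr(r-1)$, it follows from \eqref{E:norm} that $n^{-b}\psi_n(e^{ix/n})$ is bounded and converges to a constant multiple of $\hat\psi(x)$.

To dominate this sequence, put
$$
\cD_\epsilon\psi(z)=\sum_i\prod_{j\neq i}\Bigl(1+\frac{k\epsilon}{z_i-z_j}\Bigr)\psi(z+\epsilon\one_{\{i\}}).
$$
This is a smooth antisymmetric function divided by the Vandermonde determinant. So it is symmetric in $z$ and smooth in $(z,\epsilon)$. Also $\cD_0=r$. Hence the operators $n^2(2r-\cD_{1/n}-\cD_{-1/n})$ map a bounded set of symmetric test functions into a bounded set, uniformly in $n$. By \eqref{E:pieri}, applying this operator to $\psi$ multiplies $\psi_n(e^{ix/n})$ by $n^2\sum_i(2-2\cos(x_i/n))$. Iterating, we find that
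$$
n^{-b}\psi_n(e^{ix/n})=O((1+|x|)^{-N})
$$
for every $N$, uniformly in $n$ and $x\in[-\pi n,\pi n]^r$. By dominated convergence, $\langle\psi_n\,p_{\lambda^n}p_{\mu^n}\rangle$ tends to a constant multiple of \eqref{E:dunkl}. The case $\lambda^n=\mu^n=0$ identifies the constant.
\end{proof}

\subsection{}
{\it Proof of Theorem~C.}
Suppose that the support of $\psi$ is disjoint from $S_r\cdot H(\lambda,\mu)$. Since $\cC$ is closed and $Z$ vanishes outside it, every term of the sum in Lemma~\ref{SS:limit} is zero for large $n$. This proves the inclusion.

Now suppose that $(\lambda,\mu,z^*)$ has weight $\theta$ in a Horn chamber. By \eqref{E:norm}, \eqref{E:D} and Proposition~\ref{SS:asymp}, if $\nu/n\to z$ and $|\nu|=|\lambda^n|+|\mu^n|$, then
$$
n^{r-1}a_n(\nu)=\frac{n^{r-1}\,Z(\lambda^n,\mu^n,\nu^*)}{g(\lambda^n)g(\mu^n)g(\nu)\langle p_\nu p_{\nu^*}\rangle}\longrightarrow c\,\frac{V(z)\,\varrho_0(\theta)}{(V(\lambda)V(\mu))^{2k-1}},
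$$
locally uniformly in $z$, with a constant $c>0$. By Lemma~\ref{SS:limit}, the limit is the density of $\delta_\lambda*\delta_\mu$ near $z$, with respect to a Lebesgue measure on the hyperplane $|z|=|\lambda|+|\mu|$. So $z$ belongs to the support whenever $\varrho_0(\theta)\neq0$.

By Proposition~\ref{SS:asymp}(b) and Fubini's theorem, for almost all $(\lambda,\mu)$ the walls and the zeros of the functions $\varrho_0$ meet this hyperplane in a null set. For almost all $(\lambda,\mu)$ the polytope $H(\lambda,\mu)$ also has dimension $r-1$, because $\cC$ is convex with non-empty interior. For such pairs the support contains a dense subset of $H(\lambda,\mu)$. Being closed and symmetric, it equals $S_r\cdot H(\lambda,\mu)$. \hfill\qed

\end{document}
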